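\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\NA}{\mathfrak{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YD}{{}^{G}_{G}\mathcal{YD}}

\begin{document}

\title[PBW bases for coideal subalgebras]{PBW bases for coideal subalgebras of pointed Hopf algebras beyond the locally finite abelian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a pointed Hopf algebra with group of group-likes $G$, and let $A\supseteq B$ be one-sided coideal subalgebras containing $G$. For abelian $G$, Zhou constructed a PBW basis of $A$ over $B$ under a condition on the adjoint action. We prove that a PBW basis exists without any such condition, over every field that is not a proper subfield of $\overline{\mathbb F}_p$, and over every field if the rank is finite. For Hopf subalgebras $G$ may be nilpotent, and for finite-dimensional complex Hopf algebras it may be solvable. We also prove Zhou's stronger conclusion, that the generators may be ordered arbitrarily, for an arbitrary group acting triangularly on the infinitesimal braiding, and in three further cases. These results follow from a decomposition of pairs of coideal subalgebras into Nichols algebras, combined with reduction along valuations.
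\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Kharchenko constructed PBW bases for character Hopf algebras \cite{Kh} and for their coideal subalgebras containing the coradical \cite{Kh1}. Ufer extended the first result to Hopf algebras generated by a finite-dimensional space with a triangular braiding \cite{Uf}. The most general relative statement that we know is Zhou's \cite[Theorem A]{Zh}. It concerns a pointed Hopf algebra $H$ with \emph{abelian} group $G=G(H)$ that satisfies one of the following conditions:
\begin{itemize}
\item[(Z1)] the base field $k$ is algebraically closed and the adjoint action of $G$ on $H$ is locally finite;
\item[(Z2)] $G$ and the common eigenvectors of this action generate $H$.
\end{itemize}
For left (resp.\ right) coideal subalgebras $A\supseteq B\supseteq kG$, it gives PBW generators of $A$ over $B$ that work for every total order. We call such a system \emph{order-free}. The hypotheses serve to degenerate the braiding to one of diagonal type, where Lyndon words can be used. Recent work of Yu and Zhou \cite{YZ} goes in a different direction, that of iterated Hopf Ore extensions.

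Our first result shows that (Z1) and (Z2) are not needed for the existence of a PBW basis. We use the following condition on the field, which holds in particular in characteristic zero:
\begin{itemize}
\item[(F)] $k$ is algebraically closed, or $k$ is not algebraic over a finite field.
\end{itemize}
We say that $A$ is \emph{finite over} $B$ if it is finitely generated as a left or as a right $B$-module. A PBW system is \emph{filtered} if it induces a PBW system of $\gr A$ over $\gr B$ for the coradical filtration.

\begin{maintheorem}\label{A}
Let $H$ be a pointed Hopf algebra, $G=G(H)$, and let $A\supseteq B$ be left (resp.\ right) coideal subalgebras containing $G$. Assume that {\rm(F)} holds or that $A$ is finite over $B$. Then $A$ has a filtered PBW system over $B$ in each of the following cases.
\begin{enumerate}
\item $G$ is abelian.
\item $G$ is nilpotent, and $A,B$ are Hopf subalgebras.
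\item $G$ is finite and solvable, $k$ is algebraically closed of characteristic $0$, and $A,B$ are Hopf subalgebras with $A$ finite over $B$.
\end{enumerate}
\end{maintheorem}

Thus every finite-dimensional complex pointed Hopf algebra with solvable group has a PBW basis over its coradical. Part (3) uses the classification of Andruskiewitsch, Heckenberger and Vendramin \cite{AHV}. For some families over non-abelian groups, explicit PBW bases were already known; see for instance \cite{ALS}.

The second result keeps the full conclusion of Zhou's theorem. A $G$-module is \emph{triangular} if it is a sum of finite-dimensional submodules all of whose composition factors have dimension one. We write $G'=[G,G]$.

\begin{maintheorem}\label{B}
Let $H$ be a pointed Hopf algebra with infinitesimal braiding $V$, let $G=G(H)$, and let $A\supseteq B$ be left (resp.\ right) coideal subalgebras containing $G$. Then $A$ has an order-free filtered PBW system over $B$ in each of the following cases.
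\begin{enumerate}
\item $V$ is a triangular $G$-module.
\item $G$ is finitely generated abelian, $\dim V<\infty$, and $k$ is not algebraic over a finite field.
\item $G$ is finite, $G'$ has prime power order, $\dim V<\infty$, and $k$ is algebraically closed of characteristic $0$.
\item $G$ is finitely generated abelian, $k$ is algebraically closed, $B=kG$, and $A$ has countable dimension.
\end{enumerate}
\end{maintheorem}

For abelian $G$, each of (Z1) and (Z2) makes $V$ triangular, so (1) contains \cite[Theorem A]{Zh}. In (1) the group and the field are arbitrary. For $A=H$ generated in degree one, $B=kG$, $\dim V<\infty$ and one particular order, it is essentially Ufer's theorem. Case (2) allows eigenvalues outside $k$. Case (3) includes all finite $p$-groups, $\mathbb S_3$, $\mathbb A_4$ and the affine groups $\mathbb F_q\rtimes\mathbb F_q^\times$. Case (4) has no local finiteness assumption, and it applies to $A=H$ whenever $H$ is a finitely generated algebra over an algebraically closed field and $G$ is abelian.

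Both theorems rest on a structure theorem that is valid for all groups and fields. Here is its simplest form; $\NA(X)$ denotes the Nichols algebra of $X$.

\begin{maintheorem}[Theorem \ref{dec}, Proposition \ref{basis}]\label{Cthm}
Let $R$ be a connected graded bialgebra in $\YD$, and let $A\supseteq B$ be graded right coideal subalgebras of $R$ in $\YD$. Let $\C$ be a class of objects such that every nonzero subquotient of $A/B$ has a nonzero subobject in $\C$. Then there is a totally ordered family of pairs $D_i\subset C_i$ of such subalgebras, lying between $B$ and $A$, with the following properties.
\begin{enumerate}
\item $C_i/C_iD_i^+\cong\NA(X_i)$ for some $X_i\in\C$.
\item For any homogeneous lifts to $C_i$ of homogeneous bases of these algebras, with $1$ lifting $1$, the decreasing products form a basis of $A$ as a left and as a right $B$-module.
\end{enumerate}
\end{maintheorem}

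The closest earlier results are the factorization of Gra\~na and Heckenberger for Hopf algebras generated in degree one \cite{GH}, and the decomposition into Nichols algebras of Heckenberger and Schneider in the semisimple setting \cite{HS1}. Theorem \ref{Cthm} is relative, assumes neither semisimplicity nor generation in degree one, and lets one prescribe the class of the factors.

Three questions are not settled here. First, we do not know whether the system in Theorem \ref{A}(1) can always be chosen order-free. Examples \ref{ex1} and \ref{ex2} show that the corresponding statement for homogeneous generators in a braided Hopf algebra is false, as soon as either half of (Z1) is dropped. Second, pairs of infinite rank over proper subfields of $\overline{\mathbb F}_p$ are covered only by Theorem \ref{B}(1). Third, for general groups we only reduce the problem to Nichols algebras.

We outline the method. No Lyndon words are used. To pass from a coideal subalgebra to a slightly larger one, we adjoin a module of generators in the lowest possible degree and take the kernel of the associated skew derivation. Such kernels, and the leading-term argument for freeness, are familiar from \cite{Gr,BLM}. The kernel turns out to be normal, with a Nichols algebra as quotient, and iterating the construction gives Theorem \ref{Cthm}. For abelian $G$, the factors can be taken of two kinds. If the braiding is torsion-free, the factor is a free algebra. If it is locally finite, we reduce along a valuation whose residue field contains the eigenvalues, and lift a PBW basis back. Reduction modulo $p$ was used in \cite{HMV,AHV} to prove that certain Nichols algebras are infinite-dimensional. We borrow this idea, but reduce the given algebra, so that its Hilbert series is unchanged.

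Section 1 fixes terminology and Section 2 proves the structure theorem. Section 3 constructs order-free systems, and Section 4 treats Nichols algebras over nilpotent and solvable groups. Theorems \ref{A} and \ref{B} are proved in Section 5, and Section 6 contains the examples. The proof of Proposition \ref{count} is deferred to Section 7.

\subsection*{Notation and conventions}
Tensor products are over $k$. A superscript $+$ denotes the augmentation ideal. The letter $\Gamma$ stands for a free abelian monoid $\mathbb N^{(J)}$, and $|\gamma|$ is the sum of the coordinates of $\gamma\in\Gamma$. \emph{Homogeneous} refers to the $\Gamma$-grading. For a $\Gamma$-graded space $R$ we put $R_n=\bigoplus_{|\gamma|=n}R_\gamma$ and call $n$ the \emph{degree}. Numbers in \cite{Zh,AHV} refer to the arXiv versions.

\section{Preliminaries}

\subsection{PBW generators}
We follow \cite[Definition 1.1]{Zh}.

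\begin{definition}
A \emph{PBW system} of an algebra $A$ over a subalgebra $B$ consists of elements $z_\xi\in A$ and heights $2\le h(\xi)\le\infty$, indexed by a totally ordered set $\Xi$, such that the monomials
\[
z_{\xi_1}^{r_1}\cdots z_{\xi_m}^{r_m},\qquad m\ge0,\quad \xi_1<\dots<\xi_m,\quad 0<r_i<h(\xi_i),
\]
form a basis of $A$ both as a left and as a right $B$-module. It is \emph{order-free} if this holds for every total order on $\Xi$. If $B$ is not mentioned, then $B=k$.
\end{definition}

Suppose that $A$ has an algebra filtration indexed by an abelian monoid with a well order compatible with addition. Then arbitrary lifts of a homogeneous PBW system of $\gr A$ over $\gr B$ form a PBW system of $A$ over $B$ \cite[Lemma 1.7]{Zh}. In the same way, homogeneous module bases lift to module bases.

\subsection{Braided structures}
We refer to \cite{HS} for the category $\YD$ of Yetter--Drinfeld modules over $kG$ and for Nichols algebras. The braiding is $c(x\otimes y)=g\cdot y\otimes x$ for $x$ of $G$-degree $g$. If $R$ is a bialgebra in $\YD$ and $\Delta(a)=\sum a^{1}\otimes a^{2}$, then
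\begin{equation}\label{mult}
\Delta(ab)=\sum a^1\,(a^2_{(-1)}\cdot b^1)\otimes a^2_{(0)}b^2 .
\end{equation}
Hence the subalgebra generated by a $G$-stable right coideal is a right coideal. The graded algebra $\NA(X)$ depends only on the braided vector space $X$.

\begin{definition}
Let $R$ be a connected $\Gamma$-graded bialgebra in $\YD$. A subalgebra $A\subseteq R$ is \emph{admissible} if it is homogeneous and $G$-stable and $\Delta(A)\subseteq A\otimes R$. Given a normal subgroup $N$ of $G$, it is \emph{$N$-admissible} if it is moreover graded by $G/N$.
\end{definition}

An admissible subalgebra need not be $G$-graded. The $1$-admissible subalgebras are the admissible ones that are subobjects in $\YD$.

\subsection{Shuffle algebras}\label{shuffle}
For $V\in\YD$, let $\Sh(V)=\bigoplus_n V^{\otimes n}$ be the Hopf algebra in $\YD$ with the quantum shuffle product and the deconcatenation coproduct \cite{Ro}. The subalgebra generated by $V$ is $\NA(V)$. A connected $\mathbb N$-graded bialgebra $R$ in $\YD$ whose space of primitives is $R_1$ embeds canonically in $\Sh(R_1)$.

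We always fix a decomposition $V=\bigoplus_{j\in J}V_j$ in $\YD$ such that each $V_j$ is supported in one coset of $G'$. The decomposition by cosets is one such choice. It grades $\Sh(V)$ by $\Gamma=\mathbb N^{(J)}$, and each component has a single $G/G'$-degree. Consequently \emph{every admissible subalgebra of $\Sh(V)$ is $G'$-admissible}.

\section{Decompositions of coideal subalgebras}

In this section $R$ is a connected $\Gamma$-graded bialgebra in $\YD$, and $N$ is a normal subgroup of $G$.

Let $E\subsetneq C$ be $N$-admissible and let $n$ be the least degree in which they differ. Put $X=C_n/E_n$, and let $\varpi:C\to X$ be the projection that kills the other degrees. Define
\[
\partial=(\varpi\otimes\id)\Delta:\ C\to X\otimes R .
\]

\begin{lemma}\label{kernel}
The space $D=\ker\partial$ is an $N$-admissible subalgebra containing $E$, and it agrees with $E$ in degrees $\le n$.
\end{lemma}

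\begin{proof}
A product of two elements of positive degree that has degree $n$ lies in $E$. Hence $\varpi(ab)=\varpi(a)\varepsilon(b)+\varepsilon(a)\varpi(b)$, and \eqref{mult} gives
\begin{equation}\label{leib}
\partial(ab)=\partial(a)(1\otimes b)+\sum a_{(-1)}\cdot\varpi(b^1)\otimes a_{(0)}b^2 .
\end{equation}
So $D$ is a subalgebra. The map $\partial$ is $G$-linear and respects the gradings by $\Gamma$ and $G/N$. The identity $(\partial\otimes\id)\Delta=(\id\otimes\Delta)\partial$ shows that $D$ is a right coideal. Finally, $\partial(E)=0$, and $\partial(z)=\varpi(z)\otimes1$ for $z\in C_n$.
\end{proof}

\begin{definition}
A pair $D\subsetneq C$ of $N$-admissible subalgebras is \emph{elementary}, of \emph{degree} $n$ and \emph{type} $X$, if in the above notation for this pair:
\begin{itemize}
\item $C$ is generated by $D$ and $C_n$, and $D=\ker\partial$;
\item $X$ is concentrated in one $\Gamma$-degree, and $N$ acts trivially on it.
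\end{itemize}
Then $X$ is a Yetter--Drinfeld module over $G/N$.
\end{definition}

\begin{proposition}\label{elem}
Let $D\subsetneq C$ be elementary of type $X$.
\begin{enumerate}
\item $CD^+$ is a two-sided ideal of $C$, and $C/CD^+\cong\NA(X)$ by an algebra isomorphism that is the identity on $X$.
\item Let $P$ be a homogeneous complement of $CD^+$ in $C$. Let $U,W\subseteq D$ be homogeneous subspaces, with $U$ graded by $G/N$. If the multiplication $U\otimes W\to D$ is bijective in degrees $\le d$, then so is $U\otimes P\otimes W\to C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n$ be the degree of the pair, let $z\in C_n$, and let $b\in D^+$ have $G/N$-degree $gN$. Since $N$ acts trivially on $X$, formula \eqref{leib} gives
\[
\partial(bz)=g\cdot\varpi(z)\otimes b=\partial((g\cdot z)b).
\]
Thus $bz-(g\cdot z)b\in D^+$. As $C$ is generated by $D$ and $C_n$, the left ideal $CD^+$ is two-sided. The quotient $S$ is generated by $X$, so $N$ acts trivially on it. Write $S=\bigoplus_m S^m$, where $S^m$ is spanned by the products of $m$ elements of $X$. Let $\pi:C\to S$, $a\mapsto\bar a$, be the projection.

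The map $\rho=(\pi\otimes\id)\Delta$ is an algebra map from $C$ to the braided tensor product $S\otimes R$. We have
\[
\rho(b)=1\otimes b\quad(b\in D),\qquad \rho(z)=\bar z\otimes1+1\otimes z\quad(z\in C_n).
\]
Since $C$ is $G/N$-graded, $S\otimes C$ is a subalgebra, and so it contains $\rho(C)$. Let $P^m\subseteq P$ correspond to $S^m$. For $a\in P^m$, $w\in D$, and $u\in D$ of $G/N$-degree $gN$, we obtain
\begin{equation}\label{lead}
\rho(uaw)\in g\cdot\bar a\otimes uw+S^{<m}\otimes C .
\end{equation}
Induction on the degree gives $C=PD$. Taking $u=1$ in \eqref{lead}, we see that $P\otimes D\to C$ is bijective, that
\[
F^m:=P^{\le m}D=\rho^{-1}(S^{\le m}\otimes C),
\]
and that $\rho$ identifies $F^m/F^{m-1}$ with $S^m\otimes D$. By \eqref{lead}, multiplication maps $U\otimes P^m\otimes W$ into $F^m$, and the induced map to $S^m\otimes D$ is $u\otimes a\otimes w\mapsto g\cdot\bar a\otimes uw$. This map is bijective in degrees $\le d$, which proves (2).

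The algebra map $(\id\otimes\pi)\rho$ kills $D^+$. It therefore induces an algebra map $\Delta_S:S\to S\otimes S$ in the Yetter--Drinfeld category of $G/N$, for which $X$ is primitive. Thus $S$ is a graded bialgebra quotient of $T(X)$, and $(\Delta_S\otimes\id)\rho=(\id\otimes\rho)\rho$. It remains to show that a primitive element $s\in S^m$ with $m\ge2$ is zero.

Let $\phi=\varepsilon\otimes\id:C\cong P\otimes D\to D$, and put $\Psi=(\id\otimes\phi)\rho:C\to S\otimes D$. By \eqref{lead}, $\Psi$ is bijective, and it satisfies $(\Delta_S\otimes\id)\Psi=(\id\otimes\Psi)\rho$. For $a=\Psi^{-1}(s\otimes1)$ this gives $\rho(a)=s\otimes1+1\otimes a$. The component of $\rho(a)$ in $X\otimes C$ is $\partial(a)$, so $\partial(a)=0$. Hence $a\in D$, so $\rho(a)=1\otimes a$ and $s=0$.
\end{proof}

\begin{definition}
Let $A\supseteq B$ be $N$-admissible. A \emph{decomposition} of $(A,B)$ is a family of elementary pairs $D_i\subset C_i$ between $B$ and $A$, indexed by a totally ordered set $I$, such that $C_i\subseteq D_j$ for $i<j$ and the following holds for each $n$. The set $I_n$ of indices of pairs of degree $\le n$ is well ordered, and in degrees $\le n$ we have
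\[
D_i=B+\sum_{j\in I_n,\ j<i}C_j\quad(i\in I_n),\qquad A=B+\sum_{j\in I_n}C_j .
\]
\end{definition}

The set $I$ itself need not be well ordered. Decompositions of $(A_1,A_0)$ and of $(A_2,A_1)$ concatenate to a decomposition of $(A_2,A_0)$.

\begin{theorem}\label{dec}
Let $A\supseteq B$ be $N$-admissible, and let $\C$ be a class of Yetter--Drinfeld modules over $G/N$. Suppose that every nonzero subquotient of the $G/N$-graded $G$-module $A/B$ contains a nonzero subobject belonging to $\C$. Then $(A,B)$ has a decomposition whose types all belong to $\C$.
\end{theorem}

\begin{proof}
We construct well-ordered chains $\mathcal K_0\subseteq\mathcal K_1\subseteq\cdots$ of $N$-admissible subalgebras from $B$ to $A$, in which every limit term is the union of the earlier terms. Some pairs of consecutive terms will be \emph{marked}. A marked pair of $\mathcal K_n$ will be elementary, of degree $\le n$ and with type in $\C$. The two terms of an unmarked pair will agree in degrees $\le n$.

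Start with $\mathcal K_0=\{B,A\}$, unmarked. Marked pairs are never subdivided. Let $E\subset E'$ be an unmarked pair of $\mathcal K_{n-1}$. By hypothesis, there is a continuous well-ordered chain $(Y_\alpha)_{\alpha\le\lambda}$ of homogeneous $G/N$-graded $G$-submodules from $E_n$ to $E'_n$, such that each $Y_{\alpha+1}/Y_\alpha$ is nonzero, lies in $\C$ and is concentrated in one $\Gamma$-degree.

As $E$ and $E'$ agree in degrees $<n$, the space $E+Y_\alpha$ is a $G$-stable right coideal. The subalgebra $C^\alpha$ that it generates is therefore $N$-admissible. It agrees with $E$ in degrees $<n$, and its component of degree $n$ is $Y_\alpha$. Lemma \ref{kernel}, applied to $C^\alpha\subset C^{\alpha+1}$, gives a subalgebra $D^\alpha$ between them. The pair $D^\alpha\subset C^{\alpha+1}$ is elementary of degree $n$ and type $Y_{\alpha+1}/Y_\alpha$. Insert all the $C^\alpha$ and $D^\alpha$ into the chain, and mark these pairs. The remaining pairs $C^\alpha\subseteq D^\alpha$ and $C^\lambda\subseteq E'$ agree in degrees $\le n$. Doing this for every unmarked pair defines $\mathcal K_n$.

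Let $I$ be the set of all pairs that are marked at some stage, ordered by position. Then $I_n$ is the set of marked pairs of $\mathcal K_n$. Transfinite induction along $\mathcal K_n$ gives the required equalities in degrees $\le n$.
\end{proof}

Call a Yetter--Drinfeld module $X$ \emph{good} if $\NA(X)$ has a PBW system that is homogeneous for the usual $\mathbb N$-grading.

\begin{proposition}\label{basis}
Let $(D_i\subset C_i)_{i\in I}$ be a decomposition of $(A,B)$, with types $X_i$.
\begin{enumerate}
\item Choose homogeneous complements $P_i$ of $C_iD_i^+$ in $C_i$. Let $Q$ be the direct limit of the spaces $P_{i_1}\otimes\dots\otimes P_{i_m}$ over all finite sequences $i_1>\dots>i_m$, the transition maps inserting $1$. Then $Q\otimes B\to A$ and $B\otimes Q\to A$ are bijective.
\item If all $X_i$ are good, then $A$ has a homogeneous PBW system over $B$.
\item Suppose that all $X_i$ are one-dimensional. Choose $z_i\in C_i$ lifting a basis of $X_i$ and homogeneous for both $\Gamma$ and $G/N$. Then the $z_i$, with heights $\dim\NA(X_i)$, form an order-free PBW system of $A$ over $B$.
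\end{enumerate}
\end{proposition}

\begin{proof}
Fix $n$ and work in degrees $\le n$, where only the indices in $I_n$ contribute. We prove (1) and (3) for $B+\sum_{j\in L}C_j$ by transfinite induction on the initial segment $L$ of $I_n$. Limit steps follow by taking unions. At a successor step we adjoin an index $i$ to $L$, and the induction hypothesis describes $D_i$.

For (1), let $Q_L$ be the span of the products with indices in $L$. Apply Proposition \ref{elem}(2) with $(U,W)=(k,Q_LB)$ and with $(U,W)=(B,Q_L)$.

For (3), fix any total order $\prec$ on $I$. Let $U_0$ be the span of the $\prec$-ordered monomials in the $z_j$ with $j\in L$ and $j\prec i$. Define $W_0$ in the same way with $j\succ i$. The powers $z_i^r$ with $r<\dim\NA(X_i)$ span a complement of $C_iD_i^+$. Apply Proposition \ref{elem}(2) with $(U,W)=(U_0,W_0B)$ and with $(U,W)=(BU_0,W_0)$. In both cases $U$ is $G/N$-graded.

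For (2), lift a homogeneous PBW system of $\NA(X_i)$ to homogeneous elements of $C_i$. This is possible because $X_i$ has a single $\Gamma$-degree. The ordered monomials in the lifts form a basis of a complement $P_i$, and (1) applies.
\end{proof}

Theorem \ref{Cthm} is the case $N=1$, $\Gamma=\mathbb N$.

\section{Order-free PBW generators in shuffle algebras}

We keep the conventions of \S\ref{shuffle}, and $A\supseteq B$ denote admissible subalgebras of $\Sh(V)$.

\begin{proposition}\label{tri}
If $V$ is triangular, then $A$ has a homogeneous order-free PBW system over $B$.
\end{proposition}

\begin{proof}
Tensor products, sums and subquotients of triangular modules are triangular. The components of a $G/G'$-graded subquotient of $A/B$ are $G$-submodules. So if such a subquotient is nonzero, it contains a one-dimensional graded submodule, on which $G'$ necessarily acts trivially. Apply Theorem \ref{dec} with $N=G'$, and then Proposition \ref{basis}(3).
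\end{proof}

Suppose now that $\dim V<\infty$. Let $\OO$ be a valuation ring with fraction field $k$ and residue field $\kappa$. A \emph{lattice} in $V$ is a $G$-stable $\OO$-submodule $V_\OO$ spanned by a basis of $V$ that is homogeneous for both $G$ and $\Gamma$. Put
\[
\overline V=\kappa\otimes_\OO V_\OO,\qquad A_\OO=A\cap\Sh(V_\OO),\qquad \overline A=\kappa\otimes_\OO A_\OO .
\]
Every homogeneous basis has a finite $G$-orbit when $G$ is finite, so lattices exist in that case. Here we use that finitely generated torsion-free $\OO$-modules are free.

\begin{lemma}\label{lift}
If $A\supseteq B$ are $N$-admissible, then $\overline A\supseteq\overline B$ are $N$-admissible subalgebras of $\Sh(\overline V)$. Arbitrary homogeneous lifts to $A_\OO$ of a homogeneous PBW system of $\overline A$ over $\overline B$ form a PBW system of $A$ over $B$, with the same heights and order.
\end{lemma}

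\begin{proof}
In each degree, $\Sh(V_\OO)/A_\OO$ and $A_\OO/B_\OO$ are finitely generated and torsion-free, hence free. So $B_\OO\subseteq A_\OO\subseteq\Sh(V_\OO)$ are direct summands. It follows that $\Delta(A_\OO)\subseteq A_\OO\otimes_\OO\Sh(V_\OO)$, and likewise for $B$. This gives the first claim.

Let $Q$ be the free graded $\OO$-module on the formal ordered monomials. In each degree, the maps $Q\otimes_\OO B_\OO\to A_\OO$ and $B_\OO\otimes_\OO Q\to A_\OO$ are maps of free modules of finite rank that become bijective over $\kappa$. Their determinants are units, so they are bijective.
\end{proof}

\begin{lemma}\label{val}
Assume that $k$ is not algebraic over a finite field. Let $f\in k[t]$ be monic, and let $\Sigma\subset k$ be a finite set containing its coefficients. Then $k$ has a valuation ring containing $\Sigma$ over whose residue field $f$ splits.
\end{lemma}

\begin{proof}
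The field $k$ contains a copy $E$ of $\mathbb Q$ or of $\mathbb F_p(s)$. By the Nullstellensatz there is a surjection $\varphi$ from $E[\Sigma]$ onto a global field $E_1$. Let $E_2$ be a splitting field of $\varphi(f)$ over $E_1$. Infinitely many places of $E_1$ split completely in the maximal separable subextension of $E_2$. Choose such a nonarchimedean place $v$ at which $\varphi(\Sigma)$ is integral. Its residue field $\mathbb F$ is finite, hence perfect, so the places of $E_2$ above $v$ have residue field $\mathbb F$ too. Thus $\varphi(f)$ splits over $\mathbb F$.

Let $\OO_v\subset E_1$ be the valuation ring of $v$. By Chevalley's extension theorem, the surjection $\varphi^{-1}(\OO_v)\to\mathbb F$ extends to a place of $k$. Its valuation ring has the required properties.
\end{proof}

\begin{proposition}\label{red}
Let $\dim V<\infty$. Then $A$ has a homogeneous order-free PBW system over $B$ in each of the following cases.
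\begin{enumerate}
\item $G$ is finitely generated abelian and $k$ is not algebraic over a finite field.
\item $G$ is finite, $G'$ is a $p$-group, and $k$ is algebraically closed of characteristic $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{tri} and Lemma \ref{lift}, it suffices to find a lattice such that $\overline V$ is triangular.

(1) Choose a basis of $V$ that is homogeneous for $G$ and $\Gamma$, and generators $g_1,\dots,g_r$ of $G$. Apply Lemma \ref{val} to the product of their characteristic polynomials, including in $\Sigma$ the matrix entries of the $g_i^{\pm1}$. The basis then spans a lattice. On $\overline V$ the $g_i$ commute and have all their eigenvalues in $\kappa$, so $\overline V$ is triangular.

(2) Choose $\OO$ of residue characteristic $p$, and any lattice. The field $\kappa$ is algebraically closed, and the normal $p$-subgroup $G'$ acts trivially on every simple $\kappa G$-module. So all simple $\kappa G$-modules are one-dimensional.
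\end{proof}

The next result concerns \emph{left} coideals. Example \ref{ex1} shows that it fails for right coideals.

\begin{proposition}\label{count}
Let $k$ be algebraically closed and $G$ finitely generated abelian. Every homogeneous left coideal subalgebra of $\Sh(V)$ of countable dimension has a homogeneous order-free PBW system.
\end{proposition}

\begin{proof}
See Section \ref{deferred}.
\end{proof}

\section{Nichols algebras over nilpotent and solvable groups}

The pair $(\NA(X),k)$ in $\Sh(X)$ is $1$-admissible. By Theorem \ref{dec} and Proposition \ref{basis}(2), we have the following principle.
\begin{itemize}
\item[$(*)$] If every nonzero subquotient of $\NA(X)$ in $\YD$ has a nonzero good subobject, then $X$ is good.
\end{itemize}
In deciding whether $X$ is good, we may replace $G$ by any subgroup containing the support of $X$. If $X$ is concentrated in one $G$-degree $g$, we may regard it as a module over $k[t^{\pm1}]$, with $t$ acting as $g$. Its braiding is $x\otimes y\mapsto ty\otimes x$, so we may then take $G=\langle t\rangle$ infinite cyclic.

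\begin{theorem}\label{nil}
If {\rm(F)} holds and $G$ is nilpotent, then every $X\in\YD$ is good.
\end{theorem}

\begin{proof}
In the first two steps $G=\langle t\rangle$ and $X$ is concentrated in $G$-degree $t$.

\emph{Step 1: $X$ is torsion-free over $k[t^{\pm1}]$.} We claim that the quantum symmetrizer on $X^{\otimes n}$ is injective. It suffices to check this on finitely generated submodules, so we may assume that $X$ is free. Grade $X$ by the powers of $t$. The braiding raises the total $t$-degree by one. Hence the symmetrizer is the identity plus operators that strictly raise this degree, and the claim follows. Thus $\NA(X)=T(X)$, the enveloping algebra of the free Lie algebra on $X$. The classical PBW theorem shows that $X$ is good.

\emph{Step 2: $X$ is locally finite.} Then so is $\NA(X)$, and each of its nonzero subquotients has a nonzero finite-dimensional subobject. Such an object is good, by Proposition \ref{tri} if $k$ is algebraically closed and by Proposition \ref{red}(1) otherwise. Apply $(*)$.

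\emph{Step 3: $G$ is abelian.} Let $Y\in\YD$ be nonzero, and let $Y_g$ be a nonzero component for the $G$-grading. Both $Y_g$ and its torsion submodule for the action of $g$ are subobjects of $Y$. If the torsion submodule is nonzero, it is good by Step 2. Otherwise $Y_g$ is good by Step 1. Apply $(*)$.

\emph{Step 4: $G$ has nilpotency class $c\ge2$.} Every nonzero object has a nonzero subobject supported in a coset $gG'$. The group $L=\langle g\rangle G'$ satisfies $L'\subseteq[G',G]$, so it has class at most $c-1$. By induction on $c$ the subobject is good, and $(*)$ applies.
\end{proof}

\begin{lemma}\label{plane}
Let $k$ be algebraic over $\mathbb F_p$. Let $X=k[t]/(f)$, concentrated in $G$-degree $t$, where $f\ne t$ is monic and irreducible. If $\dim\NA(X)<\infty$, then $X$ is good.
\end{lemma}

\begin{proof}
We may assume $d=\deg f\ge2$. The roots $\theta=\theta_1,\dots,\theta_d$ of $f$ are distinct roots of unity of the same order $\ell\ge3$. Over $K=k(\theta)$ the braiding is diagonal, with $q_{ij}=\theta_j$. It is of Cartan type: for $i\neq j$ we have $\theta_i\theta_j=\theta_i^{a_{ij}}$ with $-\ell<a_{ij}\le0$.

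Over any field, a finite-dimensional Nichols algebra of Cartan type has a Cartan matrix of finite type; see \cite{He} and \cite[Section 15.1]{HS}. The Galois group acts by automorphisms of the Dynkin diagram, transitively on the vertices. Hence the components have type $A_1$ or $A_2$. Type $A_2$ would give $\theta_i^{-1}=\theta_i\theta_j=\theta_j^{-1}$ with $i\ne j$, which is impossible. So $\theta_i\theta_j=1$ for all $i\ne j$, and $d=2$.

Therefore $S=K\otimes\NA(X)$ is the quantum plane of dimension $\ell^2$. It has Galois conjugate generators $x,y$ with relations $yx=\theta xy$ and $x^\ell=y^\ell=0$. The elements
\[
u=x+y,\qquad v=(1+\theta)x+(1+\theta^{-1})y
\]
belong to $X$, and $u^\ell=0$ by the quantum binomial formula. The right module $S/uS$ is spanned by the classes $e_j$ of $y^j$, $j<\ell$. It satisfies $e_jx=-\theta^je_{j+1}$ and $e_jy=e_{j+1}$, so
\[
e_jv=(1+\theta)(\theta^{-1}-\theta^j)\,e_{j+1}.
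\]
The coefficient is nonzero for $0\le j\le\ell-2$. Thus $S=\sum_{j<\ell}Kv^j+uS$. Iterating, the $\ell^2$ monomials $u^iv^j$ with $i,j<\ell$ span $S$. So they form a basis of $\NA(X)$.
\end{proof}

\begin{lemma}\label{S4}
If $k$ is algebraically closed of characteristic $0$, then every finite-dimensional Yetter--Drinfeld module $X$ over $\mathbb S_4$ is good.
\end{lemma}

\begin{proof}
Choose $\OO$ of residue characteristic $2$, and a lattice in $X$. By Lemma \ref{lift}, it suffices to find a homogeneous PBW system of the reduction $\overline{\NA(X)}$. Let $N$ be the normal Klein four-group. Every nonzero $\mathbb S_4/N$-graded $\kappa\mathbb S_4$-module has nonzero $N$-invariants, and they form a subobject. So Theorem \ref{dec} gives a decomposition of $(\overline{\NA(X)},\kappa)$ whose types are simple Yetter--Drinfeld modules $Y$ over $\mathbb S_4/N\cong\mathbb S_3$. By Proposition \ref{basis}(2), it remains to show that these are good.

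If $Y$ is supported in $\mathbb A_3$, it is good by Theorem \ref{nil}. Otherwise it is supported on the transpositions. Their centralizers have order $2$, so $Y$ is the permutation module on the three transpositions $a,b,c$. Its Nichols algebra has dimension $12$, also in characteristic $2$ \cite{GHV}, and
\[
a^2=b^2=c^2=0,\qquad ca=ab+bc,\qquad cb=ba+ac .
\]
These relations imply $aba=bab$. They show that the algebra is spanned by $1,a,b,ab,ba,aba$ and the products of these elements with $c$ on the right. Since $(a+b)^2=ab+ba$, the twelve monomials $a^i(a+b)^jc^l$ with $i,l<2$ and $j<3$ have the same span. Hence they form a basis.
\end{proof}

We now use the following consequence of \cite[Theorem 1.2]{AHV} and of the list of examples that it refers to. Let $k$ be algebraically closed of characteristic $0$, and let $G$ be finite, solvable and not nilpotent. Suppose that the support of $X\in\YD$ is a conjugacy class generating $G$, and that $\dim\NA(X)<\infty$. Then one of the following holds.
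\begin{itemize}
\item[(a)] The support is an affine rack $\mathrm{Aff}(\mathbb F_q,d)$ with $q\in\{3,4,5,7\}$.
\item[(b)] As a braided vector space, $X$ is one of the three six-dimensional Yetter--Drinfeld modules over $\mathbb S_4$ whose Nichols algebra has dimension $576$.
\end{itemize}

\begin{theorem}\label{fin}
Let $X\in\YD$ with $\dim\NA(X)<\infty$. Then $X$ is good if $G$ is nilpotent. It is also good if $G$ is finite and solvable and $k$ is algebraically closed of characteristic $0$.
\end{theorem}

\begin{proof}
We use induction on $\dim\NA(X)$. We may assume that $X\ne0$ and that its support generates $G$.

Suppose that $X$ is not simple, and take a decomposition of $(\NA(X),k)$ with simple types $X_i$. It has at least two pairs of degree one. By Proposition \ref{basis}(1), $\dim\NA(X)=\prod_i\dim\NA(X_i)$. So the $X_i$ are good by induction, and hence so is $X$.

Let $X$ be simple. Its support is then one conjugacy class. If $G$ is nilpotent, it is cyclic because $G/G'$ is, and $X\cong k[t]/(f)$ with $f$ irreducible. Theorem \ref{nil} or Lemma \ref{plane} applies.

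Otherwise we are in case (a) or (b), and Lemma \ref{S4} settles (b). In case (a), $G/Z(G)$ is the inner group $\mathbb F_q\rtimes\langle d\rangle$ of the rack. Let $p$ be the prime dividing $q$. The preimage of $\mathbb F_q$ in $G$ is nilpotent, so its Sylow $p$-subgroup $N$ is normal in $G$. The group $G/N$ is a central extension of a cyclic group, so it is abelian. Thus $G'\subseteq N$ is a $p$-group, and Proposition \ref{red}(2) applies.
\end{proof}

\section{Coideal subalgebras of pointed Hopf algebras}

Let $H$ be pointed and $G=G(H)$. For the coradical filtration we have $\gr H=R\#kG$, where $R$ is a connected graded Hopf algebra in $\YD$. Its space of primitives is the infinitesimal braiding $V=R_1$, so we regard $R$ as a Hopf subalgebra of $\Sh(V)$. The antipode of $H$ is bijective and preserves the filtration, and it exchanges left and right coideal subalgebras. It therefore suffices to treat right coideal subalgebras.

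The next lemma is a variant of the degenerations in \cite{Kh1} and \cite[Sections 5 and 8]{Zh}.

\begin{lemma}\label{degen}
Let $A\supseteq B$ be right coideal subalgebras of $H$ containing $G$. There are admissible subalgebras $A^\circ\supseteq B^\circ$ of $\Sh(V)$ with the following properties.
\begin{enumerate}
\item Every homogeneous PBW system of $A^\circ\#kG$ over $B^\circ\#kG$ lifts to a filtered PBW system of $A$ over $B$, which is order-free if the given system is. Homogeneous left or right module bases lift as well.
\item $A^\circ$ and $B^\circ$ are $1$-admissible if $G$ is abelian or if $A,B$ are Hopf subalgebras.
\item $\dim A^\circ\le\dim A$, and $B^\circ=k$ if $B=kG$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Lemma 5.3]{Zh}, $\gr A=F\#kG$, where $F=\gr A\cap R$ is an $\mathbb N$-graded $G$-stable right coideal subalgebra of $R$. If $A$ is a Hopf subalgebra, then $F$ is also $G$-graded.

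Well order $J$, and order $\Gamma=\mathbb N^{(J)}$ by comparing coordinates at the largest index where they differ. This is a well order compatible with addition. Let $A^\circ$ be the span of the leading $\Gamma$-components of the nonzero elements of the spaces $F_n$. It is the associated graded algebra of $F$ for the resulting filtration. It is a homogeneous $G$-stable subalgebra of $\Sh(V)$, and it is $G$-graded if $F$ is.

The space $F$ has a basis whose leading components form a basis of $A^\circ$. Hence the leading components of elements of $F\otimes\Sh(V)$ lie in $A^\circ\otimes\Sh(V)$. Since $\Delta$ preserves the $\Gamma$-grading, $A^\circ$ is a right coideal. Define $B^\circ$ in the same way.

For (1), lift first to $\mathbb N$-homogeneous elements of $\gr A$, and then to $A$. The lifts do not depend on the order. For abelian $G$, (2) follows from \S\ref{shuffle}. The remaining claims are clear from the construction.
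\end{proof}

Since $A^\circ$ and $B^\circ$ are $G$-stable, a PBW system or a module basis of $A^\circ$ over $B^\circ$ is also one of $A^\circ\#kG$ over $B^\circ\#kG$.

\begin{proof}[Proof of Theorem \ref{A}]
In all three cases $A^\circ$ and $B^\circ$ are $1$-admissible. Apply Theorem \ref{dec} with $N=1$ and $\C=\YD$, and let $X_i$ be the types. By Proposition \ref{basis}(2) and Lemma \ref{degen}, it suffices to show that the $X_i$ are good.

If (F) holds and $G$ is nilpotent, this is Theorem \ref{nil}. In the remaining cases $A$ is finite over $B$. A homogeneous basis of the space $Q$ in Proposition \ref{basis}(1) lifts to a left and right basis of $A$ over $B$, so $\dim Q<\infty$. Hence every $\NA(X_i)$ is finite-dimensional, and Theorem \ref{fin} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Cases (1)--(3) follow from Lemma \ref{degen} and Propositions \ref{tri} and \ref{red}.

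For (4), let $\mathcal S$ be the antipode of $\Sh(V)$. As $A^\circ$ is $1$-admissible, $L=\mathcal S(A^\circ)$ is a homogeneous $G$-stable left coideal subalgebra of countable dimension. By Proposition \ref{count} it has a homogeneous order-free PBW system, which is also one of $L\#kG$ over $kG$.

The antipode of $\Sh(V)\#kG$ sends an element $r\in\Sh(V)$ of $G$-degree $g$ to $g^{-1}\mathcal S(r)$. It therefore restricts to a $\Gamma$-graded anti-isomorphism $A^\circ\#kG\to L\#kG$ preserving $kG$. Pull the system back along this map, and apply Lemma \ref{degen}.
\end{proof}

\section{Two examples}

For a connected graded braided bialgebra generated by a space of categorical type, \cite[Proposition 4.7]{Zh} gives homogeneous order-free PBW systems for all pairs of homogeneous coideal subalgebras. The following examples show that this fails for general bialgebras in $\YD$ with $G$ cyclic. Homogeneous PBW systems do exist in both, by Theorems \ref{nil} and \ref{fin} and Proposition \ref{basis}.

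\begin{example}[Local finiteness]\label{ex1}
Let $k$ be algebraically closed and $G=\langle g\rangle$ infinite cyclic. Let $V$ have basis $y$ and $x_i$ $(i\in\mathbb Z)$, of $G$-degrees $g$ and $1$ respectively, with $g\cdot y=-y$ and $g\cdot x_i=x_{i+1}$. Write tensors as $[v_1|\cdots|v_n]$. The elements $1$, $y$ and $m_i=[y|x_i]$ span a $G$-stable right coideal, so they generate an admissible subalgebra $A$ of $\Sh(V)$. The shuffle product gives
\[
y^2=0,\qquad m_iy=[y|x_i|y],\qquad ym_i=-[y|x_{i+1}|y].
\]
Thus $A_1=ky$, the $m_i$ form a basis of $A_2$, and $a\mapsto ay$ is a bijection $A_2\to A_3$. For $a\in A_2$ we have $ya=-T(a)y$, where $T(m_i)=m_{i+1}$.

Suppose that $A$ has an $\mathbb N$-homogeneous order-free PBW system. Its only generator of degree one is a multiple of $y$, of height $2$. Its generators $z_j$ of degree two form a basis of $A_2$. Putting $y$ last shows that there are no generators of degree three.

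Given any set $L$ of indices, put $y$ before the $z_j$ with $j\in L$ and after the others. Then $\{Tz_j\}_{j\in L}\cup\{z_j\}_{j\notin L}$ must be a basis of $A_2$. So the compression $T_L$ of $T$ to the span of the $z_j$, $j\in L$, is surjective.

Draw an arrow $j\to j'$ if $z_{j'}$ occurs in $Tz_j$, and fix $j_0$. Each vertex has finitely many outgoing arrows. Infinitely many vertices can be reached from $j_0$, because $T$ has no nonzero finite-dimensional invariant subspace. By K\"onig's lemma there is a path $j_0\to j_1\to\cdots$ with $j_n$ at distance $n$ from $j_0$. For $L=\{j_0,j_1,\dots\}$, the vector $T_Lz_{j_n}$ involves $z_{j_{n+1}}$ and no later $z_{j_m}$. Hence $z_{j_0}$ is not in the image of $T_L$, a contradiction.
\end{example}

\begin{example}[The field]\label{ex2}
Take $k=\mathbb F_2$ and $f=t^2+t+1$ in Lemma \ref{plane}, so that $\dim\NA(X)=9$. A homogeneous PBW system must consist of two elements $u=ax+a^2y$ and $v=bx+b^2y$ of height $3$, with $a,b\in\mathbb F_4^\times$. In $S/uS$ we have
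\[
e_jv=b(b+a\theta^j)\,e_{j+1}.
\]
If the $u^iv^j$ form a basis, then $v^2\notin uS$, and so $b/a=\theta^2$. The opposite order requires $a/b=\theta^2$. These two conditions are incompatible.
\end{example}

These examples do not rule out order-free systems in the bosonization, where a generator may be multiplied by a group-like element. In Example \ref{ex1}, such a system exists by the proof of Theorem \ref{B}(4).

\section{Proof of Proposition \ref{count}}\label{deferred}

We degenerate $V$ to a module of diagonal type along a filtration that is not well ordered. The usual lifting argument then fails, and we replace it by counting dimensions in finitely generated subalgebras.

The ring $kG$ is commutative and noetherian. So each $V_j$ has a continuous well-ordered chain of submodules $U_\alpha$, from $0$ to $V_j$, with $U_{\alpha+1}/U_\alpha\cong kG/\mathfrak p_\alpha$ for prime ideals $\mathfrak p_\alpha$. Choose maximal ideals $\mathfrak m_\alpha\supseteq\mathfrak p_\alpha$. For $r\geq0$, let $U_{\alpha,r}$ be the preimage of $\mathfrak m_\alpha^r(U_{\alpha+1}/U_\alpha)$.

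By Krull's intersection theorem, each nonzero $v\in V_j$ lies in $U_{\alpha,r}\setminus U_{\alpha,r+1}$ for a unique pair $(\alpha,r)$. Call $(j,\alpha,-r)$ the \emph{level} of $v$, and order the set $J'$ of levels lexicographically. Let $W$ be the direct sum of all the quotients $U_{\alpha,r}/U_{\alpha,r+1}$. Each summand has a single $G$-degree, and $G$ acts on it by a character, since $kG/\mathfrak m_\alpha=k$.

Order $\Gamma'=\mathbb N^{(J')}$ by comparing coordinates at the largest index where they differ. This total order is compatible with addition. Give a tensor $v_1\otimes\dots\otimes v_n$ of nonzero vectors from the $V_j$ the weight in $\Gamma'$ that counts their levels, and filter each $\Gamma$-component of $\Sh(V)$ by weight.

A finite-dimensional subspace of $V_j$ has a basis whose classes in $W$ are linearly independent. Such a basis extends to one of the same kind for any larger finite-dimensional subspace. Expanding tensors in these bases gives three facts.
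\begin{itemize}
\item Every nonzero homogeneous element of $\Sh(V)$ has a nonzero leading term in $\Sh(W)$.
\item The associated graded space of $\Sh(V)$ is $\Sh(W)$.
\item $\dim\gr E=\dim E$ for every finite-dimensional homogeneous subspace $E$.
\end{itemize}
Since $G$ preserves levels, the product and the coproduct are filtered, and they induce those of $\Sh(W)$.

Let $L$ be a homogeneous left coideal subalgebra of countable dimension. It is an increasing union of finite-dimensional homogeneous left coideals. Let $L_1\subseteq L_2\subseteq\cdots$ be the subalgebras that they generate, and put $L_0=k$. Homogeneous subspaces are $G$-graded, because $G$ is abelian. So each $L_s$ is a left coideal by \eqref{mult}, and it is finite-dimensional in each degree. The $\gr L_s$ are $\Gamma'$-homogeneous left coideal subalgebras of $\Sh(W)$. They are $G$-stable, since $G$ acts on each $\Gamma'$-component by a character.

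On $\Gamma'$-homogeneous elements, the antipode $\mathcal S$ of $\Sh(W)$ reverses products and coproducts up to nonzero scalars. Hence the $M_s=\mathcal S^{-1}(\gr L_s)$ form a chain of admissible subalgebras. As in Proposition \ref{tri}, each pair $(M_s,M_{s-1})$ has a decomposition with one-dimensional types. Concatenate these decompositions, apply Proposition \ref{basis}(3), and then apply $\mathcal S$. We obtain $\Gamma'$-homogeneous elements $w_\xi$, with heights, indexed by an increasing union $\Xi=\bigcup_s\Xi_s$. For each $s$, those with $\xi\in\Xi_s$ form an order-free PBW system of $\gr L_s$.

For $\xi\in\Xi_s\setminus\Xi_{s-1}$, choose a homogeneous $z_\xi\in L_s$ with leading term $w_\xi$. Fix any total order on $\Xi$. The ordered monomials in the $z_\xi$ with $\xi\in\Xi_s$ lie in $L_s$, and their leading terms form a basis of $\gr L_s$. They are therefore linearly independent. In each degree their number is the dimension of $L_s$, so they form a basis of $L_s$. Taking the union over $s$ completes the proof. \qed

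\end{document}
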